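\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Graceful exit without symmetry in polymerized pre-big bang cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polymerization, as used in Loop Quantum Cosmology, gives the homogeneous
Pre-Big Bang scenario a graceful exit. We prove that the exit persists for
fully nonlinear, inhomogeneous and anisotropic solutions of a covariant
cuscuton extension of the model. The initial data, given on a three-torus,
need not be close to any homogeneous solution. We require only that the
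incoming Kasner exponents be positive and that spatial gradients be small in
Hubble units, with a threshold independent of the polymer scale and of the
initial curvature. The curvature and the dilaton energy are bounded in the
Einstein and string frames, and each comoving observer passes exactly once
from the pre- to the post-big bang branch. The transition is ultralocal, a
property previously postulated in the classification of inhomogeneous bounces.
\end{abstract}

\maketitle

\section{Introduction}

A Pre-Big Bang (PBB) cosmology~\cite{pbb} needs a mechanism that carries the
dilaton-driven branch of growing curvature into a branch of decreasing
curvature, because the low energy string equations place a singularity between
them. Regular transitions have been built from selected $\alpha'$ and loop
corrections~\cite{loops}, and more recently from duality-invariant actions
containing all orders in $\alpha'$~\cite{hz}. The latter give anisotropic
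exits~\cite{gv23} and, with a potential, solutions in which the dilaton is
stabilized~\cite{conzinu}. These solutions are all spatially homogeneous.

Loop Quantum Cosmology (LQC)~\cite{aps} offers another mechanism. De~Risi,
Maartens and Singh~\cite{dms} polymerized the connection of a flat FRW universe
in the Einstein frame, and obtained a transition that is regular in both the
Einstein and string frames. Singularity resolution in effective LQC has since
been established for wider classes of homogeneous models~\cite{saini}.
Covariant actions reproducing the FRW dynamics have been found in
Palatini~\cite{olmo} and mimetic~\cite{mimetic} gravity, and Afshordi and
Giesel~\cite{ag} have given a representation in terms of a cuscuton
field~\cite{cuscuton}.

Homogeneity is a serious restriction for the PBB scenario. The PBB phase is
supposed to arise from generic gravitational collapse, with Kasner exponents
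that vary from point to point~\cite{bdv}. In general relativity such collapse
provably ends in a curvature singularity when the exponents are positive and
time derivatives dominate~\cite{ar,frs,ogpr}. Much less is known about what a
bounce does to these solutions. Cuscuton bounces have been studied in
linear~\cite{linear} and higher order~\cite{cubic} perturbation theory, and a
different nonsingular bounce has been evolved numerically with nonlinear
inhomogeneities~\cite{xue}. Le~Floch, LeFloch and Veneziano~\cite{llv}
classified the possible relations between incoming and outgoing inhomogeneous
data, on the postulate that spatial points remain decoupled during the bounce
(ultralocality). Continuous dependence on initial data does not settle the
question. It protects only a neighborhood of a homogeneous solution, with no
lower bound on its size as the initial curvature is taken far below the Planck
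scale.

In this paper we prove that the polymer exit takes place for an open set of
data without any symmetry. The incoming Kasner exponents may vary by order one
across space, over the whole range in which they are positive. The estimates
are uniform in the polymer scale, and hence in the number of e-folds between
the initial slice and the bounce. They also establish ultralocality in this
model. To our knowledge this is the first theorem of this kind for a
nonsingular bounce. We claim no novelty for the cuscuton representation, or for
the homogeneous Kasner transition rule~\cite{we}. The strategy of the proof
comes from the work of Fournodavlos, Rodnianski and Speck~\cite{frs} on
singularity formation: a transported frame, a high order energy that is allowed
to grow, and interpolation against decaying low order norms. Hypotheses that
refer to no background solution were introduced in that setting by
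Oude~Groeniger, Petersen and Ringstr\"om~\cite{ogpr}. Those works normalize by
the mean curvature, which vanishes at a bounce. We find a normalization that is
regular there, and in which polymerization changes a single bounded coefficient
of the equations.

Section~II derives the inhomogeneous field equations and shows that their
Cauchy problem is well posed. Section~III proves the main theorem in the
Einstein frame. Section~IV transfers it to the string frame and establishes the
change of branch. Section~V compares the result with earlier work and states
its limits.

\section{Polymerization without Symmetry}

We use signature $(-+++)$ and set $M_P=1$. As in Ref.~\cite{dms}, the moduli
are frozen and there is no $B$-field or dilaton potential. The polymerized
Friedman equation of that paper is
\begin{equation}
H^2=\frac{\rho}{3}\left(1-3\ell^2\rho\right),\qquad \rho=\frac{\dot\phi^2}{2},
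\label{frw}
\end{equation}
where $\ell=\beta/3$ and $\beta^2$ is the area gap. To extend it, we introduce a
cuscuton $T$ with timelike gradient (compare Ref.~\cite{ag}), parametrized as
follows:
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{{}^4\!R}{2}-\frac{(\partial\phi)^2}{2}
-V\left(1-4\sqrt{-(\partial T)^2}\right)\right],\qquad
V=-\frac{\ell^2}{3r^4},\qquad r=\sqrt{T^2+\ell^2}.
\label{action}
\end{equation}
Let $n^\mu$ be the future unit normal to the level sets of $T$. Varying $T$
gives $4V\nabla_\mu n^\mu=-dV/dT$. Varying the metric adds to the dilaton
stress tensor the polymer term
\begin{equation}
\cT_{\mu\nu}=-Vg_{\mu\nu}+4V\sqrt{-(\partial T)^2}\,(g_{\mu\nu}+n_\mu n_\nu).
\label{stress}
\end{equation}

We take $t=T$ and write $g=-N^2dt^2+h_{ij}dx^idx^j$, with $x\in\mathbb{T}^3$.
Curves of constant $x$ are called comoving. From now on $\nabla$, $\Delta$,
$R_{ij}$ and $R$ refer to $h$. Let $k$ be the extrinsic curvature, $\sigma$ its
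traceless part and $\Pi=n^\mu\partial_\mu\phi$. The $T$ equation and the
constraints are
\begin{align}
\tr k&=\Theta(t):=t/r^2, \label{cmc}\\
\cH&:=R-|\nabla\phi|^2+\frac{2}{3r^2}-|\sigma|^2-\Pi^2=0, \label{ham}\\
\cM_i&:=\nabla^jk_{ij}-\nabla_i\tr k-\Pi\,\nabla_i\phi=0, \label{mom}
\end{align}
where we used $\Theta^2/3-V=1/(3r^2)$. The evolution equations are
\begin{align}
\partial_th_{ij}&=2Nk_{ij},\qquad \partial_t\phi=N\Pi,\qquad
\partial_t\Pi=-N(\tr k)\Pi+\nabla^i(N\nabla_i\phi), \label{ev1}\\
\partial_tk^i{}_j&=\nabla^i\nabla_jN
-N\left[R^i{}_j-\nabla^i\phi\nabla_j\phi+(\tr k)k^i{}_j\right]
+V(N-2)\delta^i_j. \label{ev2}
\end{align}
The trace of Eq.~(\ref{ev2}), with Eq.~(\ref{cmc}), determines the lapse:
\begin{equation}
-\Delta N+\frac{N-1}{r^2}=-N\left(R-|\nabla\phi|^2\right).
\label{lapse1}
\end{equation}
By Eq.~(\ref{ham}) this is equivalent to
\begin{equation}
-\Delta N+\left(|\sigma|^2+\Pi^2+\frac{1}{3r^2}\right)N=\frac{1}{r^2},
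\label{lapse2}
\end{equation}
and the maximum principle gives $0<N\le3$. Thus the lapse equation does not
degenerate at the bounce $t=0$.

To recognize the polymerization, put $t=\ell\cot\psi$. Then
$\Theta/3=\sin\psi\cos\psi/\beta$ and $1/(3r^2)=3\sin^2\psi/\beta^2$, so $\psi$
is the holonomy angle of Ref.~\cite{dms}, and flat FRW solutions obey
Eq.~(\ref{frw}). A more convenient time $u$ is defined by
\begin{equation}
t=\ell\sinh u,\qquad r=\ell\cosh u,\qquad dt=r\,du,\qquad
\tau:=\tanh u=r\Theta .
\end{equation}
The Bianchi~I solutions are
\begin{equation}
N=1,\qquad h=r^{2/3}\left(e^{2u\Sigma}\right)_{IJ}\omega^I\omega^J,\qquad
\phi=\phi_b+Pu,\qquad |\Sigma|^2+P^2=\tfrac23 ,
\label{bianchi}
\end{equation}
with constant one-forms $\omega^I$, constants $\phi_b,P$ and a constant
symmetric traceless matrix $\Sigma$. If $\Sigma$ has eigenvalues $\lambda_i$,
the incoming Kasner exponents are $\frac13-\lambda_i$. The solution of
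Ref.~\cite{dms} is the case $\Sigma=0$.

Since $\cT_{\mu\nu}$ depends on the lapse, local existence needs its own
argument. We combine the elliptic-hyperbolic method of Ref.~\cite{am} with an
auxiliary vector of the kind used in Ref.~\cite{z4}.

\medskip\noindent{\bf Proposition.}
{\it Smooth data $(h,k,\phi,\Pi)$ satisfying Eqs.~(\ref{cmc})--(\ref{mom}) have
a unique smooth local development. It continues as long as $h$ stays uniformly
positive and the data stay bounded in the Sobolev space $H^5$.}

\medskip\noindent{\it Proof.}
We drop Eqs.~(\ref{cmc})--(\ref{mom}), define $N$ by Eq.~(\ref{lapse2}), and
put $\chi=\tr k-\Theta$. In Eq.~(\ref{ev2}) we replace $R_{ij}$ by
$R_{ij}+2\nabla_{(i}\zeta_{j)}$, where $\zeta$ vanishes initially and
\begin{equation}
\partial_t\zeta_i=-N\left(\cM_i+\tfrac12\nabla_i\chi\right).
\label{zeta}
\end{equation}
Define
\[
\xi_j=h^{lp}\left(\partial_lh_{pj}-\tfrac12\partial_jh_{lp}\right)+2\zeta_j,
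\qquad \Psi_{lij}=\tfrac12\partial_lh_{ij}-h_{l(i}\xi_{j)},
\]
and take $U=(h,k,\Psi,\xi,\phi,\partial\phi,\Pi)$ as unknowns. The principal
part of $R_{ij}+2\nabla_{(i}\zeta_{j)}$ is $-h^{lp}\partial_l\Psi_{pij}$. By
Eq.~(\ref{zeta}), the derivatives of $k$ cancel in $\partial_t\xi$. Up to
smooth functions of $(t,U,N,\partial N,\partial^2N)$, therefore,
\begin{gather*}
\partial_tk_{ij}=Nh^{lp}\partial_l\Psi_{pij},\qquad
\partial_t\Psi_{lij}=N\partial_lk_{ij},\\
\partial_t\Pi=Nh^{ij}\partial_i(\partial_j\phi),\qquad
\partial_t(\partial_i\phi)=N\partial_i\Pi,\qquad \partial_t(h,\xi,\phi)=0 .
\end{gather*}
This system is symmetric hyperbolic, with a symmetrizer that depends only on
$h$. By construction it preserves the relations expressing $\partial h$ and
$\partial\phi$ in terms of $U$.

The coefficients of Eq.~(\ref{lapse2}) are algebraic in $U$, and the zeroth
order one is positive. For $U,U'$ bounded in $H^4$ with uniformly positive
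metrics, the maximum principle and elliptic regularity give
\[
\|N[U]\|_{H^{j+2}}\le C_j\left(1+\|U\|_{H^j}\right)\quad(j\ge4),\qquad
\|N[U]-N[U']\|_{H^2}\le C\|U-U'\|_{L^2}.
\]
So $\partial^2N$ obeys the same estimates as an undifferentiated term. The
standard iteration for symmetric hyperbolic systems (boundedness in $H^4$,
contraction in $L^2$; see Ch.~16 of Ref.~\cite{taylor}) then gives existence,
uniqueness, persistence of smoothness and the continuation criterion.

It remains to recover the constraints. The trace of the modified
Eq.~(\ref{ev2}) and Eq.~(\ref{lapse2}) give
\begin{equation}
\partial_t\chi=-N\left[\cH+2\nabla\!\cdot\!\zeta+(\tr k+\Theta)\chi\right].
\label{chi}
\end{equation}
Let $X_{\mu\nu}$ be the Einstein tensor minus the total stress tensor. Its
components are
\[
X_{nn}=\tfrac12\cH+\tfrac13(\tr k+\Theta)\chi,\qquad X_{ni}=\cM_i,\qquad
X_{ij}=-2\nabla_{(i}\zeta_{j)}+(X_{nn}+2\nabla\!\cdot\!\zeta)h_{ij}.
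\]
The dilaton stress is conserved, and the divergence of $\cT_{\mu\nu}$ is
$4V\chi n_\nu/N$. Let $\simeq$ denote equality up to terms linear in
$\cH,\cM,\zeta,\chi,\nabla\zeta,\nabla\chi$. The Bianchi identity gives
\[
\partial_t\cH\simeq2N\nabla\!\cdot\!\cM,\qquad
\partial_t\cM_i\simeq N\left(\tfrac12\nabla_i\cH-\Delta\zeta_i
+\nabla_i\nabla\!\cdot\!\zeta\right).
\]
Differentiating Eqs.~(\ref{zeta}) and (\ref{chi}), we obtain
$\partial_t^2\zeta\simeq N^2\Delta\zeta$ and
$\partial_t^2\chi\simeq N^2\Delta\chi$. The same two equations express $\cM$
and $\cH$ through $(\zeta,\chi)$ and their first derivatives. Hence
$(\zeta,\chi)$ solves a linear homogeneous wave system with zero Cauchy data.
It vanishes, and so do $\cH$ and $\cM$. \hfill$\Box$

\section{Dynamics in the Einstein Frame}

We now measure all quantities in units of $r$, which is the inverse expansion
rate far from the bounce and equals $\ell$ at the bounce. Choose an
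$h$-orthonormal frame $e_I$ initially and transport it by
$\partial_te_I=-Nk_{IJ}e_J$, which keeps it orthonormal. Define
\begin{gather*}
E_I=re_I,\qquad \Sigma_{IJ}=r\sigma(e_I,e_J),\qquad P=r\Pi,\qquad
D_I=E_I\phi,\qquad \nu=N-1,\qquad W_I=E_I\nu,\\
[E_I,E_J]=\epsilon_{IJL}\,c_{LK}E_K,\qquad a_K=\epsilon_{KIM}c_{MI},\qquad
(\curl X)_{KJ}=\epsilon_{KIM}E_IX_{MJ}.
\end{gather*}
We group the velocities as $Y=(\Sigma,P)$ and the gradients as $Z=(c,D)$, and
write $E$ for the matrix of coordinate components of the $E_I$. A star between
two quantities denotes a bilinear expression with fixed numerical coefficients.

The frame $E_I$ is orthonormal for $h/r^2$, with connection coefficients
$\gamma_{IJK}=\epsilon_{JKM}(\frac12\delta_{IM}\tr c-c_{MI})$. Inserting them
in $r^2R_{JK}=E_I\gamma_{JKI}-E_J\gamma_{IKI}+c*c$ gives
\begin{equation}
r^2R_{JK}=-(\curl c)_{(JK)}+E_{(J}a_{K)}+c*c,\qquad r^2R=2E_Ia_I+c*c .
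\label{ricci}
\end{equation}
With $B=N\Sigma-\frac13(2-\nu)\tau\,\mathbf{1}$, the evolution equations become
\begin{align}
\partial_uE_I&=-B_{IJ}E_J, \label{eqE}\\
\partial_uc&=-\curl B+\tfrac13(2-\nu)\tau\,c+N(\Sigma c+c\Sigma), \label{eqc}\\
\partial_uD_I&=E_I(NP)-B_{IJ}D_J, \label{eqD}\\
\partial_uP&=NE_ID_I+(W_I-Na_I)D_I-\tau\nu P, \label{eqP}\\
\partial_u\Sigma_{JK}&=\left[N(\curl c)_{JK}+E_J(W_K-Na_K)\right]^{\rm STF}
-\tau\nu\Sigma_{JK}+c*W+N\,Z*Z, \label{eqS}
\end{align}
where STF is the symmetric traceless part. Equation~(\ref{eqc}) follows by
differentiating the commutator with Eq.~(\ref{eqE}), which gives
$\partial_uc=-\curl B-(\tr B)c+Bc+cB$. The constraints and
Eq.~(\ref{lapse1}) become
\begin{align}
|Y|^2&=\tfrac23+r^2R-|D|^2, \label{ham2}\\
E_J\Sigma_{JK}&=PD_K+c*\Sigma, \label{mom2}\\
\nu&=E_I(W_I-2Na_I)+c*W+N\,Z*Z. \label{lapse3}
\end{align}
The length $\ell$ has dropped out. Contracting general relativity, in constant
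mean curvature slicing, is the same system with $\tau\equiv-1$. Polymerization
only replaces this constant by $\tanh u$.

Below, $|f|$ is the pointwise Euclidean norm of the components of $f$, and
$\lambda_{\max}$ is the largest eigenvalue of $\Sigma$. We write
$\langle f,g\rangle=\sum_{|\alpha|\le m}\int\partial^\alpha f\,\partial^\alpha g\,d^3x$
for the $H^m$ inner product, and $\|f\|$ for its norm. The symbol $C_*$ denotes
a purely numerical constant. Constants $C$, and those implied by $O(\cdot)$,
may depend on the parameters $q_0,q,m,\Lambda$ of the theorem, but never on
$\ve$, $\ell$ or $u_0$.

\medskip\noindent{\bf Theorem.}
{\it Fix $0\le q_0<q<\frac13$ and put $\kappa=(q-q_0)/4$. There is an integer
$m=m(\kappa)$, and for each $\Lambda>0$ there is an $\ve_0>0$, such that the
following holds for all $\ell>0$, $u_0<0$ and $\ve\le\ve_0$. Suppose that
smooth data at $u=u_0$ obey the constraints and
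\begin{equation}
\lambda_{\max}\le q_0\ \hbox{everywhere},\qquad \|Y\|\le\Lambda,\qquad
\|E\|+\|Z\|\le\ve .
\label{hyp}
\end{equation}
Then the solution exists and is smooth for
\begin{equation}
u_0\le u\le u_1:=\frac{1-3q}{1+3q}\,|u_0| ,
\label{window}
\end{equation}
and on this interval, with $s=u-u_0$, it has the following properties.

(a) There is a time-independent field $Y_*(x)=(\Sigma_*,P_*)$ with
$|Y_*|^2=\frac23$ such that
\[
|N-1|+|Y-Y_*|+|\partial_uY|\le C\ve e^{-4\kappa s},\qquad
|E|+|Z|\le C\ve e^{-3\kappa s}.
\]

(b) At each $x$ there is a time-independent coframe $\omega^I$ such that
\[
h=\left(1+O(\ve)\right)r^{2/3}\left(e^{2u\Sigma_*}\right)_{IJ}\omega^I\omega^J,
\qquad \phi=\phi_b+P_*u+O(\ve),
\]
where $\phi_b(x)=\phi|_{u=0}$ and the first relation is a two-sided bound
between quadratic forms.

(c) In the frame $(n,e_I)$, all components of the spacetime Riemann tensor, of
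the spacetime Hessian of $\phi$, and of $d\phi\otimes d\phi$ are bounded by
$C_*/(t^2+\ell^2)$.}

\medskip
The first condition in Eq.~(\ref{hyp}) says that the incoming Kasner exponents
are positive. The second allows inhomogeneity of any amplitude. The third says
that the initial Hubble radius is small compared with the scale of variation.

Such data are plentiful. Take any metric $\bar h$ on $\mathbb{T}^3$, with
scalar curvature $\bar R$, and any transverse traceless tensor $\Sigma^i{}_j$
of $\bar h$ with $\lambda_{\max}<q_0$. Set $\phi$ constant,
$h=r(u_0)^2\bar h/\eta^2$ and $P=(\frac23-|\Sigma|^2+\eta^2\bar R)^{1/2}$.
Since $|\Sigma|^2\le6\lambda_{\max}^2<\frac23$, this solves the constraints
exactly for small $\eta$. Moreover $\|Y\|$ stays bounded as $\eta\to0$, while
$E$ and $Z$ are proportional to $\eta$. So Eq.~(\ref{hyp}) holds with strict
inequalities, and it then holds for all nearby solutions of the constraints.

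\medskip\noindent{\it Proof.}
We use three inequalities, for functions $f,g$ and a vector field $v$ on
$\mathbb{T}^3$:
\begin{align}
\|f\|_{C^2}&\le C\|f\|_\infty^{1-\theta}\|f\|^\theta,\qquad
\theta=\frac{2}{m-2}, \label{interp}\\
\|fg\|&\le2\|f\|_\infty\|g\|+C\|g\|_\infty\|f\|, \label{prod}\\
|\langle f,vg\rangle+\langle vf,g\rangle|&\le
C\|\partial v\|_\infty\|f\|\|g\|
+C\|v\|\left(\|\partial f\|_\infty\|g\|+\|\partial g\|_\infty\|f\|\right).
\label{ibp}
\end{align}
The first is interpolation between $C^0$ and $C^{m-2}\supset H^m$. The third is
integration by parts together with the Moser commutator estimate (Ch.~13 of
Ref.~\cite{taylor}). In the second it matters that the coefficient $2$ is
independent of $m$. To obtain it, expand $\partial^\alpha(fg)$. The terms
$f\partial^\alpha g$ contribute at most $\|f\|_\infty\|g\|$. By the H\"older
and Gagliardo--Nirenberg inequalities, a term with $j\ge1$ derivatives on $f$
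has $L^2$ norm at most
$C(\|f\|_\infty\|g\|)^{1-j/|\alpha|}(\|g\|_\infty\|f\|)^{j/|\alpha|}$. Young's
inequality bounds the sum of these terms by
$\|f\|_\infty\|g\|+C\|g\|_\infty\|f\|$.

Define
\[
\mu=\ve^{1/4}e^{-\kappa s},\qquad F=E/\mu,\qquad
\cE^2=1+\|Y\|^2+\|Z\|^2+\|F\|^2 .
\]
Let $A$ be the numerical constant found in Step~3. Choose $m$ so large that
\begin{equation}
\theta\,(A+4\kappa)\le\kappa,
\label{choice}
\end{equation}
which implies $\theta\le\frac14$ and $m\ge10$. We choose $\ve_0\le1$ last.
Consider any interval $[u_0,u']\subset[u_0,u_1]$ on which the solution exists
and
\begin{equation}
\cE\le2(\Lambda+3)e^{As},\qquad |E|+|Z|\le\mu^3,\qquad |Y-Y(u_0)|\le\kappa .
\label{boot}
\end{equation}
For small $\ve$ these inequalities are strict at $u_0$, where
$\cE\le\Lambda+3$. We show that they remain strict.

\medskip\noindent{\it Step 1: low derivatives.}
Equations~(\ref{interp}), (\ref{choice}) and (\ref{boot}) give
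\begin{equation}
\cE^\theta\le Ce^{\kappa s},\qquad \mu\,\cE^\theta\le C\ve^{1/4},\qquad
\|E\|_{C^2}+\|Z\|_{C^2}\le C\mu^{3(1-\theta)}e^{\theta As}\le C\mu^2 .
\label{low}
\end{equation}
By Eq.~(\ref{ricci}), $r^2|R_{JK}|+|D|^2\le C\mu^4$. Apply the maximum
principle to Eq.~(\ref{lapse1}), using $0<N\le3$, and use Eq.~(\ref{ham2}):
\begin{equation}
|\nu|+\left||Y|^2-\tfrac23\right|\le C\mu^4 .
\label{nu0}
\end{equation}
In particular $|Y|\le1$, and Eq.~(\ref{interp}) gives
$\|Y\|_{C^2}\le C\cE^\theta$.

\medskip\noindent{\it Step 2: high derivatives of the lapse.}
Put $\cG=\cE+\|\nu\|+\|W\|$. Equations~(\ref{interp}), (\ref{low}) and
(\ref{nu0}) give
\begin{equation}
\|\nu\|_{C^2}\le C\mu^3\cG^\theta,\qquad \|W\|_{C^1}\le C\mu^5\cG^\theta,\qquad
\mu\,\cE\,\cG^\theta\le\mu\,\cE^\theta\cG\le C\ve^{1/4}\cG .
\label{nu1}
\end{equation}
Take the inner product of Eq.~(\ref{lapse3}) with $\nu$, and apply
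Eq.~(\ref{ibp}) with $v=E_I$, $f=\nu$ and $g=W_I-2Na_I$. Both $f$ and $g$ have
$H^m$ norm at most $C\cG$ and $C^1$ norm at most $C\cG^\theta$. Since
$\|E\|\le\mu\cE$, the remainder is at most
$C(\mu^2\cG^2+\mu\cE\cG^{1+\theta})\le C\ve^{1/4}\cG^2$. By Eqs.~(\ref{prod})
and (\ref{nu1}), the products $\nu a$, $c*W$ and $NZ*Z$ have norm at most
$C\ve^{1/4}\cG$. As $E_I\nu=W_I$, we obtain
\[
\|\nu\|^2+\|W\|^2\le2\|W\|\|a\|+C\ve^{1/4}\cG^2 .
\]
Now $\|a\|\le\sqrt2\,\cE$, so for small $\ve$ the lapse terms on the right can
be absorbed. With Eqs.~(\ref{low}) and (\ref{nu1}), this gives
\begin{equation}
\|\nu\|+\|W\|\le C_*\cE,\qquad \|\nu\|_{C^2}\le C\mu^2,\qquad
\|W\|_{C^1}\le C\mu^4 .
\label{nu2}
\end{equation}

\medskip\noindent{\it Step 3: the energy.}
Let $\cQ$ stand for any sum of monomials in the components of $Y,Z,F,\nu,W$ in
which each monomial has at least one factor other than $Y$, and the number of
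terms, their degrees and their coefficients are bounded by $C_*$. All factors
are bounded by $1$, and those other than $Y$ by $C\mu^2$. Apply
Eq.~(\ref{prod}) repeatedly, always keeping such a small factor in $g$. With
Eq.~(\ref{nu2}) we find
\begin{equation}
\|\cQ\|\le(C_*+C\mu^2)\,\cE .
\label{Q}
\end{equation}
Since $|\tau|\le1$, Eqs.~(\ref{eqE})--(\ref{eqS}) and (\ref{mom2}) have the form
\begin{gather*}
\partial_u\Sigma_{JK}=\left[N(\curl c)_{JK}+E_J(W_K-Na_K)\right]^{\rm STF}+\cQ,
\qquad \partial_uc=-N\curl\Sigma+\cQ,\\
\partial_uP=NE_ID_I+\cQ,\qquad \partial_uD_I=NE_IP+\cQ,\qquad
\partial_uF=\cQ,\qquad E_J\Sigma_{JK}=\cQ .
\end{gather*}
The STF projection can be dropped in an inner product with $\Sigma$. The
contributions to $\frac12\,d\cE^2/du$ that are not covered by Eq.~(\ref{Q}) are
therefore
\begin{multline*}
\epsilon_{KIM}\left[\langle\Sigma_{KJ},NE_Ic_{MJ}\rangle
+\langle NE_I\Sigma_{KJ},c_{MJ}\rangle\right]\\
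+\left[\langle P,NE_ID_I\rangle+\langle NE_IP,D_I\rangle\right]
+\langle\Sigma_{JK},E_J(W_K-Na_K)\rangle .
\end{multline*}
The two brackets are of the form~(\ref{ibp}) with $v=NE_I$, where
$\|\partial v\|_\infty\le C\mu^2$ and $\|v\|\le C\mu\cE$. They are bounded by
$C(\mu^2+\mu\cE^\theta)\cE^2\le C\ve^{1/4}\cE^2$. Up to an error of the same
size, the last term equals $-\langle E_J\Sigma_{JK},W_K-Na_K\rangle$. By the
momentum constraint, both entries of this product are of type $\cQ$. Altogether
\[
\frac12\frac{d\cE^2}{du}\le\left(C_*+C\ve^{1/4}\right)\cE^2 .
\]
We define $A=C_*+1$ with this $C_*$. It does not depend on $m$, so the
choice~(\ref{choice}) is not circular. For small $\ve$ we conclude that
$\cE\le(\Lambda+3)e^{As}$, which improves the first bound in Eq.~(\ref{boot}).

\medskip\noindent{\it Step 4: the gradients across the bounce.}
Since $\Sigma$ is traceless, the eigenvalues of $-\Sigma$ are at most
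$2\lambda_{\max}$. So are those of the symmetric map
$c\mapsto\Sigma c+c\Sigma$. By Eq.~(\ref{boot}),
$2\lambda_{\max}\le2q-6\kappa$. The derivative terms in Eqs.~(\ref{eqc}) and
(\ref{eqD}) are bounded by $C|E|(|\partial Y|+|\partial\nu|)\le Ce^{\kappa s}|E|$.
For small $\ve$, Eqs.~(\ref{eqE})--(\ref{eqD}) and (\ref{nu0}) thus give, at
each point,
\[
\partial_u|E|\le\left(\tfrac23\tau+2q-4\kappa\right)|E|,\qquad
\partial_u|Z|\le\left(\tfrac23\tau+2q-4\kappa\right)|Z|+Ce^{\kappa s}|E| .
\]
The coefficient becomes positive as the bounce is crossed, so gradients can
grow again. What matters is its integral, and
\[
w(u):=\exp\int_{u_0}^u\left(\tfrac23\tau+2q\right)du
=\left(\frac{\cosh u}{\cosh u_0}\right)^{2/3}e^{2qs}
\le2^{2/3}\exp\left[\tfrac23\left(|u|-|u_0|\right)+2q(u-u_0)\right].
\]
The last exponent is convex in $u$ and vanishes at both $u_0$ and $u_1$. Hence
$w\le2^{2/3}$ on the whole interval~(\ref{window}). Integrating first for $E$
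and then for $Z$,
\[
|E|\le C\ve\,w\,e^{-4\kappa s},\qquad
|Z|\le C\ve\,w\,e^{-4\kappa s}\left(1+\int_0^se^{\kappa s'}ds'\right)
\le C\ve e^{-3\kappa s}.
\]
This improves the second bound in Eq.~(\ref{boot}), since
$\mu^3=\ve^{3/4}e^{-3\kappa s}$. By Eqs.~(\ref{low}), (\ref{nu0}) and
(\ref{nu2}), every term on the right of Eqs.~(\ref{eqP}) and (\ref{eqS}) is
$O(\mu^4)$, so
\begin{equation}
|\partial_uY|\le C\ve e^{-4\kappa s}.
\label{dY}
\end{equation}
Hence $|Y-Y(u_0)|\le C\ve$, which improves the third bound.

Finally, $\partial_u\ln|\det E|=(2-\nu)\tau$ is bounded and
$\partial_u\phi=NP$. On a finite interval the bound on $\cE$ therefore keeps
$h$ uniformly positive and $(h,k,\phi,\Pi)$ bounded in $H^m$. By the
Proposition and continuity, the solution and the bounds~(\ref{boot}) extend to
$u_1$. Setting $Y_*=\sqrt{2/3}\;Y(u_1)/|Y(u_1)|$ and using Eqs.~(\ref{nu0}) and
(\ref{dY}), we obtain (a).

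\medskip\noindent{\it Step 5: the metric and the dilaton.}
By (a), $\partial_u\phi-P_*=O(\ve e^{-4\kappa s})$, which gives the formula for
$\phi$. For the metric we use Levinson's argument~\cite{levinson}. Fix $x$ and
diagonalize $\Sigma_*$, with eigenvalues $\lambda_i$. By Eq.~(\ref{eqE}), the
matrix $r^{-2/3}E$ solves
\[
\partial_uG=(-\Sigma_*+b)\,G,\qquad
b=\Sigma_*-N\Sigma-\tfrac13\tau\nu\,\mathbf{1},\qquad
\int_{u_0}^{u_1}|b|\,du\le C\ve .
\]
For each $j$, a solution of this linear equation is $e^{-\lambda_ju}y(u)$,
provided that
\[
y_i(u)=\delta_{ij}+\int_{u_{ij}}^ue^{(\lambda_j-\lambda_i)(u-u')}(by)_i(u')\,du' .
\]
Choose $u_{ij}=u_0$ if $\lambda_i\ge\lambda_j$, and $u_{ij}=u_1$ otherwise.
Every exponential is then at most $1$, so the right side is a contraction in
the supremum norm, and $y_i=\delta_{ij}+O(\ve)$. These solutions form a
fundamental matrix $(\mathbf{1}+O(\ve))e^{-u\Sigma_*}$. Consequently
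$e=E/r=r^{-1/3}(\mathbf{1}+O(\ve))e^{-u\Sigma_*}\bar e$ for a constant frame
$\bar e$. Taking $\omega^I$ dual to $\bar e_I$ proves (b).

\medskip\noindent{\it Step 6: the curvature.}
We have $r|k|+r|\Pi|\le C_*$. By Step~1, the quantities $r^2|R_{JK}|$,
$r^2|\nabla k|$, $r^2|\nabla\Pi|$, $r^2|\nabla\nabla\phi|$ and $r|\nabla\phi|$
are at most $1$ for small $\ve$. The Gauss and Codazzi equations then bound the
Riemann components with at most one normal index by $C_*/r^2$. Those with two
normal indices are determined by the purely spatial ones and by
${}^4\!R_{IJ}=e_I\phi\,e_J\phi+V(1-2/N)\delta_{IJ}$, where $|V|\le1/(3r^2)$ and
$N\ge\frac12$. The spatial and mixed parts of the Hessian of $\phi$ are
$\nabla\nabla\phi-k\Pi$ and $\nabla\Pi-k\cdot\nabla\phi$, and the wave equation
gives the normal part. This proves (c). \hfill$\Box$

\medskip
Without polymerization the same data are singular. For $\ell=0$ we have
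$r=|t|$, $u=-\ln|t|$ and $\tau=-1$, so $w\le1$ and Steps~1--4 apply for all
$s\ge0$. Then ${}^4\!R=(|D|^2-P^2)/t^2$ diverges at every point as $t\to0^-$,
because $P_*^2\ge\frac23-6q_0^2-C\ve>0$. This is the singularity of
Refs.~\cite{frs,ogpr}.

For $\ell>0$ the solution returns to the classical regime. By
Eq.~(\ref{stress}), the polymer stress is at most $C_*\ell^2/r^4$, which is
smaller than the kinetic terms in Eq.~(\ref{ham}) by a factor
$C_*/\cosh^2u$. If the data are given at time $t_0$, this factor on the final
slice is at most
\begin{equation}
C_*\,e^{-2u_1}\le C_*\left(\frac{\ell}{|t_0|}\right)^{2(1-3q)/(1+3q)} .
\end{equation}
By (c), the curvature in units of $\ell^{-2}$ obeys the same bound there. Both
tend to zero as $\ell/|t_0|\to0$, with no further restriction on the data.

\section{Dynamics in the String Frame}

Regularity in one conformal frame does not imply regularity in the other, so we
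now pass to the string frame,
\begin{equation}
\tilde g=e^{\varphi}g,\qquad \varphi=\sqrt2\,\phi .
\end{equation}
We keep the hypotheses of the theorem, and assume that the data are given early
enough for $u_1>\ln2$. Both metrics are smooth on the compact slab
$[u_0,u_1]\times\mathbb{T}^3$, so every causal geodesic that leaves the initial
slice reaches the final one.

In the orthonormal frame $e^{-\varphi/2}(n,e_I)$, the Riemann tensor of
$\tilde g$ is $e^{-\varphi}$ times a fixed linear combination of the three
tensors in (c). By (b), $\varphi=\varphi_b+\sqrt2P_*u+O(\ve)$, where
$\varphi_b=\sqrt2\phi_b$ and $\sqrt2|P_*|\le2/\sqrt3$. Since
$r\ge\ell e^{|u|}/2$, the frame components satisfy
\begin{equation}
|\widetilde{\rm Riem}|+|d\varphi|^2\le\frac{C_*e^{-\varphi}}{r^2}
\le\frac{C_*}{\ell^2}\,e^{-\varphi_b(x)}\,e^{-(2-2/\sqrt3)|u|}.
\label{string}
\end{equation}
The string frame curvature and the dilaton energy are thus bounded by the
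polymer scale and the local string coupling at the bounce. The bound decays on
both sides of the bounce.

The pre- and post-big bang branches are those on which the shifted dilaton
$\bar\varphi=\varphi-\ln\sqrt{\det\tilde h}$ increases and decreases,
respectively~\cite{pbb}. Since $\bar\varphi=-\varphi/2-\ln\sqrt{\det h}$, we
have exactly
\begin{equation}
\partial_u\bar\varphi=-N\left(\tanh u+\frac{P}{\sqrt2}\right).
\label{branch}
\end{equation}
For small $\ve$, (a) gives $|P|/\sqrt2<\frac35=\tanh(\ln2)$. Hence
$\partial_u\bar\varphi>0$ for $u\le-\ln2$, and $\partial_u\bar\varphi<0$ for
$u\ge\ln2$. In between, the bracket in Eq.~(\ref{branch}) has derivative at
least $\frac{16}{25}-C\ve>0$. So each comoving observer changes branch exactly
once, at the position-dependent time given by
\begin{equation}
\tanh u=-\frac{P_*(x)}{\sqrt2}+O(\ve).
\end{equation}

The theorem also determines the outgoing state. The local Einstein frame Kasner
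exponents $p_i$ are the eigenvalues of $k/\tr k=\frac13\mathbf{1}+\Sigma/\tau$,
and the dilaton exponent is $p_\phi=\Pi/\tr k=P/\tau$. Comparing $u_0$ with
$u_1$ by means of (a), we find
\begin{equation}
p_i^{\rm out}(x)=\tfrac23-p_i^{\rm in}(x)+O\!\left(\ve+e^{-2u_1}\right),\qquad
p_\phi^{\rm out}(x)=-p_\phi^{\rm in}(x)+O\!\left(\ve+e^{-2u_1}\right).
\label{map}
\end{equation}
The string frame expansion rates are the eigenvalues of
$e^{-\varphi/2}r^{-1}[(\tau/3+P/\sqrt2)\mathbf{1}+\Sigma]$. Wherever
$P_*/\sqrt2+\min_i\lambda_i>\frac13+C\ve$, all three directions therefore expand
in the string frame throughout the transition. This includes a neighborhood of
the isotropic solution with growing dilaton, for which the left side equals
$1/\sqrt3$.

\section{Conclusions}

The graceful exit found in Ref.~\cite{dms} for an FRW universe holds, in the
theory~(\ref{action}), for an open set of data with no symmetry. These data can
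be far from homogeneous and can be set at arbitrarily low curvature. Without
polymerization they end in a curvature singularity. With it they pass to the
post-big bang branch and return to classical dynamics, with the curvature
bounds (c) and (\ref{string}).

The rule~(\ref{map}) was known for Bianchi~I bounces~\cite{we}. Its pointwise
use for inhomogeneous spacetimes in Ref.~\cite{llv} rests on the postulate of
ultralocality. Parts (a) and (b) prove that property for the present model:
along each comoving curve the exact solution follows one of the homogeneous
solutions~(\ref{bianchi}), with an error $O(\ve)$ that does not accumulate with
the number of e-folds.

The theorem concerns the exit and not the infinite past or future. Its endpoint
has a simple meaning. In the Bianchi~I solution with
$\Sigma={\rm diag}(q,q,-2q)$, the vector $E_3$ is proportional to $w(u)$, so at
$u_1$ the gradients in that direction have regained their initial size in
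Hubble units, within a factor $2^{2/3}$. They continue to grow afterwards. Nor
do we claim that the dilaton is stabilized. Already in the isotropic solution
$\varphi=(2/\sqrt3)\sinh^{-1}(t/\ell)$, so its velocity tends to zero but the
field itself does not approach the constant value stated in Ref.~\cite{dms}.

The model is phenomenological. It has a preferred foliation and an elliptic
lapse, it polymerizes only the isotropic part of the connection, and we have not
derived it from string theory or from Loop Quantum Gravity. A $B$-field, a
dilaton potential, and data with a negative incoming Kasner exponent are not
covered.

The argument does not depend on the sine form of the polymerization. Let $r(T)$
be any smooth positive function with $|r'|\le1$ and $rr''+1-r'^2\ne0$, and take
the cuscuton Lagrangian
\[
\frac{1-r'^2}{3r^2}-\frac{2\,(rr''+1-r'^2)}{3r^2}\sqrt{-(\partial T)^2}.
\]
The $T$ equation becomes $\tr k=r'/r$, and
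Eqs.~(\ref{eqE})--(\ref{lapse3}) are unchanged, with $du=dt/r$ and $\tau=r'$.
Steps~1--4 use only $|\tau|\le1$ and an upper bound on $w$. Existence and the
estimates (a) therefore hold for every such modification, on any finite
interval on which $w\le2^{2/3}$.

\end{document}
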